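\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\SP}{\textup{\#P}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\rw}[2]{\langle #1\to #2\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Counting tilings of simply connected regions with two bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon and Kenyon showed that one can decide in linear time whether a simply
connected region has a tiling with a horizontal bar of length~$k$ and a vertical
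bar of length~$\ell$. Pak and Yang conjectured that counting these tilings is
\SP-complete for all $k,\ell\ge2$, dominoes excepted. We prove the conjecture, and
show that it holds already for skew Young diagrams. This lowers the number of
rectangles in their \SP-completeness theorem from $10^6$ to two, which is best
possible.
\end{abstract}
\maketitle

\section{Introduction}

Domino tilings of a plane region can be both found and counted in polynomial time.
For longer bars, the complexity of finding a tiling depends on the topology of the
region. When holes are allowed, tileability with two bars is
\NP-complete~\cite{BNRR}, and counting is \SP-complete~\cite{H+}. For \emph{simply
connected} regions, much of the theory of dominoes survives: there is a height
function, all tilings are connected by local moves, and tileability can be decided
in linear time~\cite{KK}. One would like to know whether efficient counting survives
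as well.

Pak and Yang~\cite{PY} constructed a set of at most $10^6$ rectangles for which
counting tilings of simply connected regions is \SP-complete. They conjectured
\cite[\S7.7]{PY} that any horizontal and vertical bar of length at least two, other
than the two dominoes, would do. We prove this conjecture, for a much smaller class
of regions.

\begin{thm}[Main Theorem]\label{thm-main}
Fix $k,\ell\ge2$ with $(k,\ell)\ne(2,2)$. Counting tilings of simply connected
regions with a horizontal bar of length~$k$ and a vertical bar of length~$\ell$ is
\SP-complete. This remains true when the region is a connected skew Young diagram.
\end{thm}

In particular, it is \SP-complete to count tilings of a skew diagram with straight
trominoes. A region has at most one tiling with translates of a single tile, so the
number of tiles cannot be reduced. The Main Theorem also completes the
classification of pairs of bars. In the next statement, the unit square is regarded
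as parallel to every bar.

\begin{thm}\label{thm-dich}
Fix two bars. If they are parallel, or are the two dominoes, then the tilings of any
region can be counted in polynomial time. In all other cases, counting is
\SP-complete already for connected skew Young diagrams.
\end{thm}

The hardness proofs in~\cite{H+,PY} match tilings with solutions of a constraint
problem, using tiles for which tileability is itself hard. In our setting tileability
is easy, and the proof is algebraic. It consists of two reductions. First, we express
the number of perfect matchings of a bipartite graph through \emph{circuits} which
act on particles on a line. All gates of a circuit but one are matrices of minors.
Second, we show that the value of a circuit is a leading coefficient in a polynomial
built from numbers of tilings of long thin skew diagrams. The exceptional gate is a
double commutator of transfer matrices for two different boundary slopes. It comes
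with the factor $(k-2)(\ell-1)$, and this is where dominoes are excluded. Earlier
work and the origin of several ideas are discussed in Section~\ref{s:fin}.

\section{Definitions and basic results}\label{s:def}

\subsection{Bars and skew shapes}
A \emph{cell} is a closed unit square with vertices in~$\Z^2$. A \emph{region} is a
finite union of cells with connected interior; as an input, it is the list of its
cells. The \emph{horizontal bar} has width~$k$ and height~$1$, and the \emph{vertical
bar} has width~$1$ and height~$\ell$. A \emph{tiling} is a decomposition into
translates of these bars with disjoint interiors. Until Section~\ref{s:proofs} we
assume that $k\ge3$ and $\ell\ge2$.

We read words in the letters $a,b$ as lattice paths, with $a$ a unit step east and
$b$ a unit step north. A \emph{skew shape} is the region enclosed by two such paths
which share their endpoints and no other points. Skew shapes are the connected skew
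Young diagrams in English notation. They are simply connected.

\subsection{Counting problems}
All reductions are polynomial time Turing reductions, as in Valiant's definition of
\SP-completeness. We use one hardness result.

\begin{thm}[\cite{Val}]\label{thm-val}
Counting perfect matchings of a bipartite graph is \SP-complete.
\end{thm}

\subsection{Height functions}
We recall a construction from~\cite{CL,KK,Thu}. Let
$\GG=\langle a,b\mid a^k=b^\ell=1\rangle$. Every element of $\GG$ is uniquely an
alternating product of nontrivial powers of $a$ and~$b$, called its \emph{syllables}.

Consider a tiling of a simply connected union of cells, finite or not. A unit edge is
\emph{crossed} if its midpoint is interior to a bar. A path is \emph{uncrossed} if
none of its edges is crossed. The boundary word of each bar is trivial in~$\GG$.
Hence there is a \emph{height function} $h$ from the lattice points to~$\GG$, unique
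up to left multiplication, which is multiplied on the right by $a$ or by $b$ along
every uncrossed edge directed east or north, respectively. Going around a bar, we see
that along a crossed edge it is multiplied instead by
\begin{equation}\label{eq-crossed}
b^{-j}ab^{j}\quad(0<j<\ell)\qquad\text{or}\qquad a^{-i}ba^{i}\quad(0<i<k),
\end{equation}
respectively. Call a word in $a,b$ \emph{reduced} if it has no factor $a^k$
or~$b^\ell$.

\begin{lem}[Rigidity Lemma]\label{lem-rigid}
Let $z_0,\dots,z_n$ be a lattice path in the tiled set whose word $s_1\cdots s_n$ is
reduced. If $h(z_n)=h(z_0)\,s_1\cdots s_n$, then the path is uncrossed.
\end{lem}

\begin{proof}
Put $\delta_j=(h(z_0)s_1\cdots s_j)^{-1}h(z_j)$. Then $\delta_0=1$ and
$\delta_j=s_j^{-1}\delta_{j-1}s_j'$, where $s_j'$ is $s_j$ or one of its
conjugates~\eqref{eq-crossed}. So $\delta_j$ lies in the commutator subgroup
of~$\GG$. A nontrivial element of this subgroup has at least four syllables, since
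neither generator can occur in exactly one syllable.

Suppose that the $i$-th edge is the first crossed one. We claim that for all $j\ge i$
the element $\delta_j$ is nontrivial, and begins with a syllable $s_j^{-r}$, where
$r\ge1$ and $s_{j-r+1}=\dots=s_j$. This holds for $j=i$ by~\eqref{eq-crossed}. Assume
it for $j-1$. Right multiplication by $s_j'$ affects at most three syllables, so it
preserves the first syllable $s_{j-1}^{-r}$ of~$\delta_{j-1}$. If $s_j\ne s_{j-1}$,
then $\delta_j$ begins with $s_j^{-1}$. Otherwise it begins with $s_j^{-r-1}$, which
is nontrivial because the word is reduced. This proves the claim. Thus
$\delta_n\ne1$, a contradiction.
\end{proof}

\subsection{States}
Let $0<m<d$. A \emph{state} of \emph{type} $(d,m)$ is a word in $\{0,1\}^d$ with $m$
ones. We also view it as the set of \emph{sites} in $\{1,\dots,d\}$ occupied by $m$
\emph{particles}. Write $u\le v$ if $v$ is obtained from $u$ by a sequence of
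replacements $10\to01$. Let $|u|$ be the number of pairs consisting of a zero and a
later one, so that each replacement increases $|u|$ by~$1$.

Consider matrices indexed by the states of one type. The \emph{degree} of the entry
$(u,v)$ is $|v|-|u|$. A matrix is \emph{triangular} if this entry vanishes unless
$u\le v$. We write $\cO_r$ for any triangular matrix whose entries of degree less
than $r$ vanish. Thus $\cO_r\cO_s=\cO_{r+s}$, and $\cO_r=0$ for $r\ge d^2$. Matrices
of the form $I+\cO_1$ are \emph{unitriangular}.

Let $\rw{\xi}{\eta}$ be the matrix whose $(u,v)$ entry is the number of ways to
obtain $v$ from $u$ by replacing one factor $\xi$ with~$\eta$. Put
\[
U=\rw{10}{01},\qquad H=\rw{100}{001},\qquad V=\rw{110}{011},\qquad W=[U,[U,V]],
\]
where $[X,Y]=XY-YX$. Replacements on disjoint sets of sites commute. Listing the
overlapping ones, we get
\begin{equation}\label{eq-UV}
[U,H]=[U,V]=\rw{1010}{0011}-\rw{1100}{0101},
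\end{equation}
and then
\begin{equation}\label{eq-W}
\begin{aligned}
W={}&2\rw{1100}{0011}+\rw{11000}{01001}+\rw{11100}{01101}+\rw{10010}{00011}\\
&+\rw{10110}{00111}-2\rw{10100}{00101}-2\rw{11010}{01011}.
\end{aligned}
\end{equation}

\section{Reduction lemmas}\label{s:red}

\subsection{Circuits}
The four \emph{boundary gates} are the $0/1$ matrices of the partial maps
\begin{equation}\label{eq-bdry}
u\mapsto u0,\qquad u\mapsto 1u,\qquad 0u\mapsto u,\qquad u1\mapsto u,
\end{equation}
with rows indexed by arguments and columns by values. They change the type. For a
matrix in one of these four formats, we define the degree of an entry by first
padding the shorter state with the missing letter. This degree differs from $|v|-|u|$
by a constant which depends only on the two types.

A \emph{circuit} is a list of matrices with matching types, called \emph{gates}.
Exactly one gate is a power~$W^n$. Every other gate is a boundary gate or has the
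form $e^{tU}$ with $t\in\Q$. The types and $n$ are given in unary, and the numbers
$t$ in binary. The \emph{corner entry} of a matrix is the one in row
$1\cdots10\cdots0$ and column $0\cdots01\cdots1$. The \emph{value} of a circuit is the
corner entry of the product of its gates.

\subsection{Two main reductions}

\begin{lem}[First Reduction Lemma]\label{lem-first}
Counting perfect matchings of bipartite graphs reduces to computing values of
circuits.
\end{lem}

\begin{lem}[Second Reduction Lemma]\label{lem-second}
For every $k\ge3$ and $\ell\ge2$, computing values of circuits reduces to counting
tilings of skew shapes.
\end{lem}

The proofs are independent of each other, and occupy the next two sections.

\section{Proof of the First Reduction Lemma (Lemma~\ref{lem-first})}\label{s:first}

\subsection{Matrices of minors}
Fix a type $(d,m)$. For a $d\times d$ matrix~$Y$, let $\ext Y$ be the matrix of its
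$m\times m$ minors $\det Y_{u,v}$, indexed by states. By the Cauchy--Binet formula,
$\ext(YY')=\ext Y\cdot\ext Y'$. Let $E_{ij}$ be the matrix units, and let
$S=S_d=\sum_i E_{i,i+1}$. The derivative of $\ext e^{tS}$ at $t=0$ is~$U$, so
\[
e^{tU}=\ext e^{tS}.
\]
For $c\ne0$, let $M(c)$ be the $d\times d$ submatrix of $\exp(cS_{d+1})$ in rows
$1,\dots,d$ and columns $2,\dots,d+1$. Thus $M(c)_{ij}=c^{j-i+1}/(j-i+1)!$, where
terms with a negative factorial are zero.

\begin{sublem}\label{sl-M}
The matrix $M(c)$ is invertible, and with $f_r=(-c)^r/r!$ we have
\begin{equation}\label{eq-inv}
\bigl(M(c)^{-1}\bigr)_{ij}=f_{j-i-1}-f_{d-i}f_{j-1}/f_d.
\end{equation}
Each of $\ext M(c)$ and $(-1)^mf_d\,\ext\bigl(M(c)^{-1}\bigr)$ is a product of three
gates.
\end{sublem}

\begin{proof}
The right side of~\eqref{eq-inv} is the Schur complement of the entry $f_d$, in
position $(1,d+1)$, of the matrix $\exp(-cS_{d+1})$. Its inverse is the corresponding
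block of the inverse matrix, which is~$M(c)$.

The product of the gates $u\mapsto u0$, $e^{cU}$ and $0u\mapsto u$ is $\ext M(c)$.
Now multiply the gates $u\mapsto1u$, $e^{-cU}$ and $u1\mapsto u$. The entries of this
product are the minors of $\exp(-cS_{d+1})$ of size $m+1$ which use the first row and
the last column. Each is $(-1)^mf_d$ times the corresponding minor of the Schur
complement.
\end{proof}

\begin{sublem}\label{sl-linear}
Let $X$ be a rational $d\times d$ matrix with $X^2=0$. In polynomial time one can
find a rational number $\lambda\ne0$ and a list of boundary gates and gates $e^{tU}$,
with each $t$ a constant or a rational multiple of a variable~$\ve$, whose product is
$\lambda\,\ext Y(\ve)$, where
\[
Y(\ve)\equiv I+\ve X\pmod{\ve^3}.
\]
\end{sublem}

\begin{proof}
Let $\mathfrak h$ be the rational span of the matrices $gSg^{-1}$, where $g$ runs
over words in the generators $e^S,M(1),\dots,M(2d)$. We claim that $\mathfrak h$
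consists of all matrices of trace zero.

The space $\mathfrak h$ is invariant under conjugation by the generators, hence by
their inverses, and hence by $ge^{tS}g^{-1}$ for all $t\in\Z$. Taking the coefficient
of~$t$, we see that $\mathfrak h$ is a Lie algebra. Comparing entries gives
$M(c)S-SM(c)=E_{dd}-E_{11}$, so
\[
M(c)\,S\,M(c)^{-1}=S+(E_{dd}-E_{11})M(c)^{-1}.
\]
By~\eqref{eq-inv}, the $(i,j)$ entry of $M(c)^{-1}$ is a constant times $c^{j-i-1}$,
and the constant is nonzero for $i=d$. So the right side is a Laurent polynomial in
$c$ with exponents from $-d$ to $d-2$. It lies in $\mathfrak h$ for $2d$ values
of~$c$, and therefore all its coefficients do. The exponents $-d,\dots,-2$ give
$E_{dj}\in\mathfrak h$ for all $j<d$.

Now use $[S,E_{ij}]=E_{i-1,j}-E_{i,j+1}$. By descending induction on the row,
$\mathfrak h$ contains all $E_{ij}$ with $i>j$, and then all diagonal matrices of
trace zero. The brackets of the latter with $S$ give all $E_{j,j+1}$. The claim
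follows.

To find a basis of $\mathfrak h$, start with~$S$. As long as a conjugate of a listed
matrix by a generator lies outside the span of the list, add it to the list. This
takes polynomial time, and gives a basis $g_jSg_j^{-1}$, $1\le j\le r=d^2-1$, with
words $g_j$ of length less than~$d^2$. Since $X$ has trace zero, we can write
$X=2\sum_j X_j$ with $X_j=c_j\,g_jSg_j^{-1}$ and $c_j\in\Q$. Put
\[
Y(\ve)=e^{\ve X_1}\cdots e^{\ve X_r}\,e^{\ve X_r}\cdots e^{\ve X_1}.
\]
Since $Y(\ve)Y(-\ve)=I$, the series $\log Y(\ve)$ is odd, and so equals $\ve X$
modulo~$\ve^3$. As $X^2=0$, we obtain the required congruence. Finally,
$e^{\ve X_j}=g_je^{\ve c_jS}g_j^{-1}$, and Sublemma~\ref{sl-M} supplies the gates.
\end{proof}

\subsection{Matchings as sums of squares}
Let $G$ be a bipartite graph with $r$ left vertices, $r$ right vertices and $n$
edges. We may assume that no vertex is isolated. Write
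\[
\Z^n=\Z^r\oplus\bigoplus_{y}\Z^{\deg y-1},
\]
where $y$ runs over the right vertices. For an edge~$e$, let $\mathbf x_e$ be the
basis vector of $\Z^r$ given by its left end. To the edges $e$ at a right vertex~$y$,
assign as $\mathbf y_e$ the $\deg y-1$ basis vectors of $\Z^{\deg y-1}$ and their sum,
in any order. Any $\deg y-1$ of these vectors form a basis of that summand.

For a set $J$ of edges, let $\Delta_J$ be the determinant with rows $\mathbf x_e$ for
$e\in J$ and $\mathbf y_e$ for $e\notin J$. These rows span $\Q^n$ exactly when $J$
covers every left vertex at least once and every right vertex at most once. Hence
\begin{equation}\label{eq-match}
\Delta_J^2=1\ \text{ if $J$ is a perfect matching,}\qquad \Delta_J=0\ \text{ otherwise.}
\end{equation}

\subsection{Reduction construction}
Take $m=2n$ and $d=21n$. Divide the sites, from left to right, into a set $u_0$ of
$2n$ sites, a gap of $4n$ sites, $n$ \emph{blocks} of $9$ sites indexed by the edges,
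another gap of $4n$ sites, and a set $v_0$ of $2n$ sites. The corner entry is then
$(u_0,v_0)$. Let $u_*$ be the state which reads $110000000$ in every block. Call the
sites $2,3,4,5$ of each block \emph{active}.

Let $X$ be the $d\times d$ matrix whose submatrix $X_{u_0,u_*}$ is the identity, and
which is zero elsewhere. Let $X'$ be zero outside the active rows and the
columns~$v_0$. In these columns, let its rows $2,3,4,5$ in block $e$ be
\[
\mathbf y_e\otimes(1,0),\qquad \mathbf x_e\otimes(1,0),\qquad
\mathbf x_e\otimes(0,1),\qquad \mathbf y_e\otimes(0,1).
\]
Both matrices have square zero. Let $Y(\ve)$ and $Y'(\ve)$ be given for them by
Sublemma~\ref{sl-linear}, and put
\begin{equation}\label{eq-psi}
\Psi(\ve)=\sum_{u,v}\det Y(\ve)_{u_0,u}\cdot(W^n)_{uv}\cdot\det Y'(\ve)_{v,v_0}.
\end{equation}
For rational $\ve$, this is the value of a circuit of polynomial size, up to a known
nonzero factor. The degree of $\Psi$ is polynomially bounded, so we can find its
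coefficients by interpolation. The next statement therefore completes the proof of
Lemma~\ref{lem-first}.

\begin{sublem}
The coefficient of $\ve^{4n}$ in $\Psi$ is $n!\,2^r$ times the number of perfect
matchings of~$G$.
\end{sublem}

\begin{proof}
In the rows $u_0$ of~$Y$, column $s$ is divisible by $\ve$ if $s\in u_*$, and by
$\ve^3$ if $s\notin u_0\cup u_*$. In the columns $v_0$ of~$Y'$, row $s'$ is divisible
by $\ve$ if $s'$ is active, and by $\ve^3$ if $s'$ is neither active nor in~$v_0$.

Suppose $(W^n)_{uv}\ne0$, and let $s,s'$ be the sites of the $i$-th particle in $u$
and in~$v$. Then $s\le s'\le s+4n$. Because of the gaps, if $s\in u_0$ then $s'$ is
neither active nor in~$v_0$, and if $s\in u_*$ then $s'\notin v_0$. So each of the
$2n$ particles contributes a factor $\ve^2$ to the term $(u,v)$ of~\eqref{eq-psi},
and a factor $\ve^3$ unless $s\in u_*$ and $s'$ is active. The coefficient of
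$\ve^{4n}$ is therefore
\[
\sum_{v}(W^n)_{u_*v}\,\det X'_{v,v_0},
\]
summed over the states $v$ which occupy only active sites.

To reach such a state from $u_*$ by $n$ replacements from~\eqref{eq-W}, one must
vacate the first site of every block. A replacement involves at most five consecutive
sites, so each of the $n$ replacements vacates a different first site. By induction,
each finds its block untouched and preceded by four empty sites. It thus turns
$11000$ into $00110$ with weight~$2$, or into $01001$ with weight~$1$. The blocks can
be treated in $n!$ orders.

Let $J$ be the set of blocks where the first option is taken. Then $X'_{v,v_0}$ is
the tensor product of the matrix defining $\Delta_J$ with the $2\times2$ identity
matrix. The sum equals $n!\sum_J2^{|J|}\Delta_J^2$, and we conclude
by~\eqref{eq-match}.
\end{proof}

\section{Proof of the Second Reduction Lemma (Lemma~\ref{lem-second})}\label{s:second}

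\subsection{Programs and strips}
Let $\LL=k\Z\times\ell\Z$. A \emph{window} of type $(d,m)$ is a closed rectangle with
corners in~$\LL$, of width $(d-m)k$ and height~$m\ell$. Its \emph{size} is its width
plus its height. We draw a state as a path from the northwest to the southeast corner
of the window, with a step $(k,0)$ for each~$0$ and a step $(0,-\ell)$ for each~$1$.
Its \emph{vertices} are its points in~$\LL$. Then $u\le v$ if and only if no point of
$v$ is strictly southwest of a point of~$u$, that is, smaller in both coordinates. We
take this as the definition of $u\le v$ for states drawn in different windows.

A \emph{move} turns a window into another one by shifting one side east by~$k$ or
north by~$\ell$. Moves of the right, top, left and bottom sides correspond, in this
order, to the gates~\eqref{eq-bdry}.

A \emph{program} $\pi$ of length $L\ge0$ consists of \emph{letters}
$w_1,\dots,w_L\in\{1,\dots,k-1\}$ and windows $R_0,\dots,R_L$, where each $R_t$ equals
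$R_{t-1}$ or is obtained from it by a move. Programs with matching types are
concatenated after a translation. A program with a constant window is denoted by its
word~$w$; in particular, $\one^N$ has $N$ letters~$1$. We extend every program to all
\emph{times} $t\in\Z$, with further letters~$1$ and no further moves.

Define $\gamma_t\in\Z^2$ by $\gamma_0=0$ and $\gamma_t=\gamma_{t-1}+(w_t,1)$. To
\emph{join} two points means to go first north and then east. The \emph{rail} of
$z\in\LL$ joins the consecutive points $z+\gamma_t$. Its part from $z+\gamma_{t-1}$ to
$z+\gamma_t$ is its \emph{stair}~$t$, and has the word $ba^{w_t}$. Thus the word of a
rail is reduced.

Let $p_t$ and $q_t$ be the northwest and southeast corners of~$R_t$. The \emph{upper
border} joins the points $p_t+\gamma_t$, and the \emph{lower border} joins the points
$q_t+\gamma_t$. They are disjoint, since each point of the former is strictly
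northwest of a point of the latter. The \emph{strip} of $\pi$ is the closed set
between them. It is simply connected and meets every horizontal line in a segment.

If $z\in R_{t-1}\cap R_t$, then stair $t$ of its rail lies in the strip. Indeed, it
lies weakly southeast of the $t$-th bend of the upper border, while the lower border
contains stair $t$ of the southeast corner of $R_{t-1}\cap R_t$. Since sides move
only north and east, the times $t$ with $z\in R_t$ form an interval.

\subsection{Layers}
Consider stair $t$ of a rail, starting at a point $(x,y)$. Its \emph{corner cell} is
$[x,x+1]\times[y,y+1]$. Its \emph{$0$-piece} is the horizontal bar
$[x,x+k]\times[y,y+1]$. Its \emph{$1$-piece} is the set of $w_t$ vertical bars which
fill $[x,x+w_t]\times[y+1-\ell,y+1]$. Both pieces cover the corner cell.

For a state $\sigma$ in $R_t$, the path $\sigma+\gamma_t$ is called a \emph{cut}. It
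runs from one border to the other, and divides the cells of the strip into those
\emph{before} it (to the southwest) and those \emph{after} it.

Suppose $R_{t-1}=R_t$. Slide the cut $\sigma+\gamma_{t-1}$ north by~$1$, and then east
by~$w_t$. Each step of $\sigma$ sweeps out a piece of stair $t$ of its initial vertex:
the $0$-piece for a step east, and the $1$-piece for a step south. These pieces tile
the part of the strip between $\sigma+\gamma_{t-1}$ and $\sigma+\gamma_t$. We call
them the \emph{layer} of $\sigma$ at time~$t$ (see Figure~\ref{fig-layer}).

\begin{figure}[hbtp]
\begin{tikzpicture}[scale=0.45]
\fill[gray!30] (2,2) rectangle (5,3);
\fill[gray!30] (5,1) rectangle (7,3);
\fill[gray!30] (5,0) rectangle (8,1);
\foreach \x/\y in {0/0,1/1,2/2,4/3,5/4}
 {\draw (\x,\y) rectangle ++(3,1); \draw (\x+3,\y-2) rectangle ++(3,1);}
\foreach \x/\y in {0/0,1/1,2/2,3/2,4/3,5/4}
 {\draw (\x+3,\y-1) rectangle ++(1,2);}
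\draw[ultra thick] (3,0)--(3,1)--(4,1)--(4,2)--(5,2)--(5,3)--(7,3)--(7,4)--(8,4)--(8,5)--(9,5);
\end{tikzpicture}
\caption{Five layers of the state $010$, for $(k,\ell)=(3,2)$ and letters
$1,1,2,1,1$. The third layer is shaded, and one rail is bold.}
\label{fig-layer}
\end{figure}

For states $u$ in $R_0$ and $v$ in~$R_L$, let $Z(\pi)_{uv}$ be the number of tilings
of the strip which contain the layer of $u$ at all times $t\le0$, and the layer of $v$
at all times $t>L$. We call these the \emph{tilings of $\pi$}. If $u\le v$, they
correspond to the tilings of the finite part of the strip between the cuts $u$ and
$v+\gamma_L$. For the corner entry, $u$ follows the left and bottom sides of~$R_0$,
and $v$ follows the top and right sides of~$R_L$. Hence
\begin{equation}\label{eq-skew}
\text{the corner entry of $Z(\pi)$ is the number of tilings of a skew shape.}
\end{equation}

\subsection{Plain times}
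Fix a tiling of~$\pi$ with height function~$h$. A time $t$ is \emph{plain} if the
tiling contains a layer at time~$t$. The state of this layer is unique, because the
two pieces of a stair overlap.

Put $g_t=h(p_t+\gamma_t)$. Reading along the upper border and using $a^k=b^\ell=1$, we
get $g_t=g_{t-1}ba^{w_t}$. The same recursion holds along the lower border. Since the
initial cut is uncrossed, it follows that $h(q_t+\gamma_t)=g_t$ for all~$t$.

Call stair $t$ of a rail \emph{tight} if it lies in the strip and its ends have
heights $g_{t-1}$ and~$g_t$. If $t$ is plain with state~$\sigma$, then both cuts
bounding the layer are uncrossed, so stair $t$ is tight for every vertex of~$\sigma$.
The Rigidity Lemma gives the following property.
\begin{itemize}
\item[$(*)$] If stairs $s\le t$ of a rail are tight, and the rail stays in the strip
between them, then all of the stairs $s,\dots,t$ are uncrossed and tight.
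\end{itemize}

\begin{sublem}\label{sl-stair}
Suppose that stairs $t-1$ and $t$ of a rail lie in the strip and are uncrossed. If
the corner cell of stair $t$ is covered by a vertical bar, then the tiling contains
the $1$-piece of stair $t-1$.
\end{sublem}

\begin{proof}
The vertical bar extends downward from the corner cell. In the row just below, there
are $w_{t-1}<k$ cells between stair $t-1$ and this bar. No horizontal bar fits there,
so these cells are covered by vertical bars, which extend downward from stair $t-1$.
\end{proof}

\begin{sublem}\label{sl-order}
If $s<t$ are plain times with states $\sigma$ and $\sigma'$, then $\sigma\le\sigma'$.
\end{sublem}

\begin{proof}
The path $\sigma'$ starts weakly northeast of the start of~$\sigma$. Suppose it
contains a point strictly southwest of a point of~$\sigma$, and consider its first
step which does so. This is a step south, from a vertex $z$ at which $\sigma$ takes a
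step east. The point $z$ lies in all windows from $R_{s-1}$ to~$R_t$. By~$(*)$, stairs
$s,\dots,t$ of its rail are uncrossed. The corner cell of stair $t$ is covered by a
vertical bar, and that of stair $s$ by a horizontal bar. This contradicts
Sublemma~\ref{sl-stair}, applied repeatedly.
\end{proof}

It follows that the layers of a tiling lie along the strip in the order of their
times. So if $t$ is a plain time with $1\le t\le L$ and state~$\sigma$, we may
\emph{split} the tiling there. We get a tiling from $u$ to $\sigma$ of the program
formed by the first $t-1$ letters, and a tiling from $\sigma$ to $v$ of the program
formed by the last $L-t$ letters. Every such pair arises exactly once. Any other time
in $\{1,\dots,L\}$ is plain in the whole tiling if and only if it is plain in the
part to which it belongs.

\begin{sublem}\label{sl-tri}
\textup{(i)} For a program $w$ with a constant window, $Z(w)$ is unitriangular. For
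$u\le v$, break the paths $u$ and $v$ at their common vertices. Then $Z(w)_{uv}$ is
the product of the numbers $Z(w)_{u'v'}$ over the resulting pairs of subpaths with
$u'\ne v'$, each taken in its own window.

\textup{(ii)} Let $\iota$ be a program with the single letter~$1$ which makes a move.
Then the entries of $Z(\one^N\iota\,\one^N)$ of negative degree vanish, and those of
degree zero form the corresponding boundary gate.
\end{sublem}

\begin{proof}
(i) The matrix is triangular by Sublemma~\ref{sl-order}. By~$(*)$, the whole rail of
each common vertex is uncrossed. These rails cut the strip into narrower strips, which
are tiled independently. Consider the narrow strip of a step common to $u$ and~$v$. If
the step is south, Sublemma~\ref{sl-stair} propagates the $1$-pieces backward from the
times $t>L$. If it is east, then no corner cell is covered by a vertical bar, since
this would propagate to the times $t\le0$; so all $0$-pieces are present. In both
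cases there is exactly one tiling. This gives the product formula and the unit
diagonal.

(ii) Let the move occur at time~$t$. The strip is obtained from the strip of the
larger window by removing a chain of pieces along one border. These are the pieces of
the padding letter at the times $\le t$, $<t$, $>t$ or $\ge t$, for the four
gates~\eqref{eq-bdry} respectively. Restoring them identifies our tilings with those
tilings of $\one^{2N+1}$, between the padded states, which contain the chain. Now
apply~(i).
\end{proof}

\begin{sublem}\label{sl-plain}
Suppose a program contains a segment $\one^N$ whose window has size~$P$. In every
tiling of the program, at most $6P^2$ times of this segment are not plain.
\end{sublem}

\begin{proof}
Choose coordinates so that the segment occupies the times $1,\dots,N$, the northwest
corner of its window is~$0$, and $\gamma_t=(t,t)$ for $0\le t\le N$. Let $q$ be the
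southeast corner. For $0\le y<N-P$, the row of the strip at height $y$ is
\begin{equation}\label{eq-row}
[y,y+P]\times[y,y+1].
\end{equation}
Call $t$ a \emph{middle} time if $2P<t\le N-2P$. The \emph{depth} of a point
$z=(x,-y)\in\LL$ with $x,y\ge0$ is $x+y$. Let $I(z)$ be the set of middle times $t$
such that stair $t$ of $z$ is tight.

Suppose $z$ has depth less than~$P$. By~\eqref{eq-row}, its stairs at middle times lie
in the strip, together with their corner cells. By~$(*)$, the set $I(z)$ is an
interval and its stairs are uncrossed. As all letters are~$1$, the bar covering the
corner cell of such a stair is one of its two pieces. By Sublemma~\ref{sl-stair}, all
$1$-pieces come before all $0$-pieces.

Let $t$ be an element of $I(z)$ other than the first and the last. If stair $t$ has
its $0$-piece, then so does stair $t+1$, and the bottom sides of these two bars show
that $t\in I(z+(k,0))$. If stair $t$ has its $1$-piece, then so does stair $t-1$, and
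the right sides of these two bars show that $t\in I(z-(0,\ell))$. In either case the
new point has depth at most~$P$, since the piece lies within the rows~\eqref{eq-row}.

Discard the times which are not middle, and the first and last elements of $I(z)$ for
all $z$ of depth less than~$P$. At most $4P+2P^2\le6P^2$ times are discarded. Let $t$
be any other time of the segment. Then $t\in I(0)$. Repeating the step above, we
obtain a path from $0$ to a point $z$ of depth exactly~$P$, such that $t\in I(z)$ and
all pieces of the path at time $t$ belong to the tiling. We have $z=q+(j,j)$ with
$|j|\le P$. Therefore
\[
g_t=h(z+\gamma_t)=h(q+\gamma_{t+j})=g_{t+j}=g_t(ba)^j.
\]
Since $ba$ has infinite order, $j=0$. So the path is a state, and $t$ is plain.
\end{proof}

\subsection{Gluing}
Bars may cross a cut, so $Z$ is not multiplicative under concatenation. The following
identity is an exact substitute.

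\begin{sublem}\label{sl-glue}
Suppose that $\pi$ ends and $\pi'$ begins with a window of the same type, of size at
most~$P$. Then for all $N\ge20P^4$,
\[
Z(\pi\,\one^N\pi')=Z(\pi\,\one^N)\,Z(\one^N)^{-1}\,Z(\one^N\pi').
\]
\end{sublem}

\begin{proof}
Let $K_j$ be the matrix counting tilings of $\one^j$ in which none of the times
$1,\dots,j$ is plain. Let $K'_j$ and $K''_j$ count tilings of $\pi\,\one^j$ and of
$\one^j\pi'$, respectively, with no plain time in the segment~$\one^j$. By
Sublemma~\ref{sl-plain}, all three vanish for $j>D:=6P^2$. By
Sublemma~\ref{sl-tri}(i), $K_0=I+\cO_1$ and $K_j=\cO_1$ for $j\ge1$, since the unique
tiling with $u=v$ consists of layers. Put
\[
K(x)=I-\sum_{j=0}^DK_jx^{j+1},\qquad K(x)^{-1}=\sum_{n\ge0}F_nx^n.
\]
Every tiling of $\pi\,\one^N\pi'$ has a plain time in the segment $\one^N$. Splitting
it at all such times, we get
\begin{equation}\label{eq-renew}
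Z(\pi\,\one^N\pi')=\sum_{i,j=0}^DK'_i\,F_{N-1-i-j}\,K''_j.
\end{equation}

There is a unitriangular matrix $T$ such that $T=\sum_{j=0}^DT^{-j}K_j$. Indeed, each
entry of the right side involves only entries of $T$ of smaller degree, so the
equation defines $T$ recursively. Put $Q(x)=(I-xT)^{-1}K(x)$. For $n>D$, the
coefficient of $x^n$ in $Q(x)$ is
\[
T^{n-1}\Bigl(T-\sum_{j=0}^DT^{-j}K_j\Bigr)=0.
\]
So $Q(x)$ is a polynomial of degree at most~$D$. It is unitriangular, because the
diagonal entries of $K(x)$ are $1-x$. Hence $Q(x)^{-1}=\sum_{i<P^2}(I-Q(x))^i$ is a
polynomial of degree at most~$DP^2$. From $K(x)^{-1}=Q(x)^{-1}(I-xT)^{-1}$ we conclude
that $F_n=F\,T^n$ for all $n\ge DP^2$, where $F$ does not depend on~$n$.

Since $N-1-2D\ge DP^2$, equation~\eqref{eq-renew} becomes
\[
Z(\pi\,\one^N\pi')=\Bigl(\sum_iK'_i\,F\,T^{N-1-i}\Bigr)\Bigl(\sum_jT^{-j}K''_j\Bigr).
\]
The first factor does not depend on~$\pi'$, and the second does not depend on~$\pi$.
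When $\pi$ and $\pi'$ have length zero, both factors are square. They are then
invertible, as their product is $Z(\one^N)$. Substituting this factorization for each
of the four matrices in the statement proves the identity.
\end{proof}

\subsection{Entries of degree at most two}
The next count holds for all $k,\ell\ge2$. We will also apply it with the two
coordinates exchanged.

\begin{sublem}\label{sl-count}
Let $\omega$ be a reduced word with $\alpha$ letters $a$ and $\beta$ letters~$b$. Let
$z_r$ be the number of tilings of the skew shape between the paths
$b^\ell\omega a^{rk}$ and $a^{rk}\omega b^\ell$. Then
\[
z_1=\alpha+\beta+2,\qquad z_2=\binom{z_1+1}2+k(\beta+1)+\sum\binom{j+1}2,
\]
where the sum is over the maximal runs $b^j$ in~$\omega$.
\end{sublem}

\begin{proof}
Let $x_1,\dots,x_\beta$ be the abscissas of the north steps of~$\omega$, and put
$x_0=0$ and $x_{\beta+1}=\alpha$. Let $\xi=x_1\cdots x_\beta$, read as a word over
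$\Z/k\Z$. Its maximal runs of equal letters correspond to the maximal runs of $b$
in~$\omega$, so they are shorter than~$\ell$.

Given a tiling, extend each of the $\beta+\ell$ rows in both directions by horizontal
bars. For an integer~$x$, label each row by the residue modulo $k$ of the ends of the
bar in this row which straddles the vertical line at~$x$. If there is no such bar, use
the residue of~$x$. Reading upward, we obtain a word. It is $0^\ell\xi$ for $x=0$, and
$\xi\alpha^\ell$ for $x=\alpha+rk$. From $x$ to $x+1$, each vertical bar in that column
replaces a factor $x^\ell$ with $(x+1)^\ell$, and nothing else changes.

For $0\le j\le\beta$ and $c\in\Z/k\Z$, let $(j,c)$ be the word obtained by inserting
$c^\ell$ after the $j$-th letter of~$\xi$. It has exactly one maximal run of length at
least~$\ell$. This run is shorter than $2\ell$, and deleting any $\ell$ of its letters
gives back~$\xi$. By induction, all our words have the form $(j,c)$, and each column
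has at most one vertical bar. All coincidences among these words follow from
$(j-1,x_j)=(j,x_j)$.

Form a directed graph on these words. For each $j$ it has a cycle $C_j$ with $k$ edges
$(j,c)\to(j,c+1)$ of length~$1$; such an edge stands for a vertical bar in rows
$j+1,\dots,j+\ell$. At each vertex it has a loop of length~$k$, which stands for $k$
columns with no vertical bar. A tiling gives a walk of length $\alpha+rk$ from $(0,0)$
to $(\beta,\alpha)$. Conversely, such a walk needs length at least $x_j$ to
reach~$C_j$, and at least $\alpha-x_{j+1}$ to finish from~$C_j$. So its vertical bars
lie inside the shape. The gaps which they leave in each row have lengths divisible
by~$k$. Thus $z_r$ is the number of these walks.

The cycles $C_j$ are glued in a tree-like way. So the simple cycles of the graph are
the $C_j$ and the loops, and they all have length~$k$. There is a unique simple path
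from $(0,0)$ to $(\beta,\alpha)$, and it has length~$\alpha$. It meets all
$\beta+1$ cycles $C_j$ and exactly $\alpha+1$ loops. Cramer's rule for the generating
function of walks (see \cite[\S4.7]{Sta}) now gives
\[
1+z_1y+z_2y^2+\dots=\Theta'(y)/\Theta(y).
\]
Here $\Theta(y)$ is the sum of $(-y)^{|\mathcal C|}$ over all sets $\mathcal C$ of
pairwise vertex-disjoint simple cycles, and $\Theta'(y)$ is the same sum restricted to
cycles which avoid the path.

Suppose there are $\nu$ simple cycles, and $\mu$ pairs of them which meet. Then
$\Theta\equiv(1-y)^\nu(1-\mu y^2)$ modulo~$y^3$, while
$\Theta'=(1-y)^{\nu-\alpha-\beta-2}$. Hence $z_1=\alpha+\beta+2$ and
$z_2=\binom{z_1+1}2+\mu$. Finally, each $C_j$ meets $k$ loops, and each maximal run
$b^j$ gives $j+1$ cycles through a common vertex. This accounts for all $\mu$ pairs.
\end{proof}

Let $w$ be a program of length $L$ with a constant window, and put
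$\rho=2+\sum_t(w_t+1)$. Apply Sublemma~\ref{sl-count} to
$\omega=ba^{w_1}\cdots ba^{w_L}$, and to its reflection in the diagonal. We get
$Z(w)_{10,01}=\rho$ and
\begin{align*}
Z(w)_{100,001}&=\binom{\rho+1}2+k+(k+1)L,\\
Z(w)_{110,011}&=\binom{\rho+1}2+\ell+\sum_{t=1}^L\left(\ell w_t+\binom{w_t+1}2\right).
\end{align*}
By Sublemma~\ref{sl-tri}(i), these numbers determine the entries of degree at most two
in every window. The entries of degree one equal~$\rho$. An entry of degree two comes
from a replacement $100\to001$, from a replacement $110\to011$, or from two disjoint
replacements $10\to01$, in which case it equals~$\rho^2$. The corresponding entries of
$U^2$ are $1$, $1$ and~$2$. Taking the logarithm, which is a finite sum, we obtain
\begin{equation}\label{eq-log}
\log Z(w)=2U+(k+1)H+(\ell+1)V+\sum_{t=1}^L\cL_{w_t}+\cO_3,
\end{equation}
where
\[
\cL_i=(i+1)\Bigl(U+\frac{H+V}2\Bigr)+(k+1)H+\left(\ell i+\binom{i+1}2\right)V.
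\]
Put $\kappa_i=k+1+\ell i+\binom{i+1}2$. By~\eqref{eq-UV},
\begin{equation}\label{eq-comm}
[\cL_1,\cL_{k-1}]=(2\kappa_{k-1}-k\kappa_1)[U,V]+\cO_4=(k-2)(\ell-1)[U,V]+\cO_4.
\end{equation}

\subsection{Transfer matrices}
Fix a circuit. Let $P$ be the largest size of a window whose type occurs in it, and
let $N=20P^4$. For a program $\pi$ using these types, define the integer matrix
\[
\Phi(\pi)=Z(\one^N\pi\,\one^N)\,Z(\one^N)^{-1}.
\]
By Sublemma~\ref{sl-glue} and induction,
\begin{equation}\label{eq-prod}
\Phi(\pi_1)\cdots\Phi(\pi_r)\,Z(\one^N)=Z(\one^N\pi_1\one^N\cdots\pi_r\one^N).
\end{equation}
For each type, let $A$ be the value of $\Phi$ on the program of length zero. Let $B$
be its value on the program with the single letter $k-1$ and no move. Both are
unitriangular. Write $(X,Y)=XYX^{-1}Y^{-1}$, and put $C=(A,(A,B))$.

\begin{sublem}\label{sl-C}
We have $A=I+2NU+\cO_2$ and $C=I+\theta W+\cO_5$, where
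$\theta=2N^2(k-2)(\ell-1)\ne0$.
\end{sublem}

\begin{proof}
The degree one part of every logarithm in~\eqref{eq-log} is a multiple of~$U$, so the
bracket of any two of them is~$\cO_3$. The Baker--Campbell--Hausdorff formula gives
\[
\log A=N\cL_1+\cO_3,\qquad \log B=N\cL_1+\cL_{k-1}+\cO_3.
\]
By the same formula and~\eqref{eq-comm}, we have
$\log\,(A,B)=N(k-2)(\ell-1)[U,V]+\cO_4$. One more bracket with $\log A=2NU+\cO_2$
gives the result.
\end{proof}

\subsection{Reduction construction}
Assume that we have an oracle which counts tilings of skew shapes. Call a product
\emph{admissible} if its last factor is $Z(\one^N)$, and each other factor is $A^x$,
$B^x$ or $\Phi(\iota)$, with $\iota$ as in Sublemma~\ref{sl-tri}(ii). The exponents
$x$ are arbitrary integers written in binary, and may vary from factor to factor.

\begin{sublem}\label{sl-crt}
The corner entry of an admissible product can be computed with the oracle in time
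polynomial in $P$ and the length of the description of the product.
\end{sublem}

\begin{proof}
Let $p>P^2$ be a prime. Then $(A-I)^p=(B-I)^p=0$, so $A^p\equiv B^p\equiv I$
modulo~$p$. Hence, modulo~$p$, we may replace every exponent by its residue in
$\{0,\dots,p-1\}$. By~\eqref{eq-prod} and~\eqref{eq-skew}, the corner entry then
becomes the number of tilings of a skew shape. Its area is polynomial in $P$, $p$ and
the number of factors.

The integer we want has polynomially many digits. Indeed, a tiling is determined by
the cells covered by horizontal bars, so a set of $s$ cells has at most $2^s$ tilings.
All our matrices have at most $2^P$ rows and columns. Finally, a unitriangular one
satisfies $X^x=\sum_{i<P^2}\binom xi(X-I)^i$ for every integer~$x$, including $x=-1$.
So polynomially many primes, of polynomial magnitude, determine the answer by the
Chinese Remainder Theorem.
\end{proof}

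We can now evaluate the circuit. Let $s$ be an integer divisible by $2N$ times the
product of the denominators of all parameters~$t$. Make the substitutions
\[
e^{tU}\ \longmapsto\ A^{st/(2N)},\qquad W^n\ \longmapsto\ (C-I)^n,\qquad
\text{boundary gate}\ \longmapsto\ \text{the corresponding }\Phi(\iota).
\]
Multiply the result on the right by $Z(\one^N)$, and let $f(s)$ be the corner entry.
Expanding $(C-I)^n$ by the binomial theorem gives a combination of $n+1$ admissible
products. So $f(s)$ can be computed by Sublemma~\ref{sl-crt}.

Write $f(s)$ as a sum, over sequences of intermediate states, of products of entries.
In every term the degrees of these entries telescope to the same number~$\delta$,
which is determined by the types and is polynomially bounded. There are three kinds of
factors.
\begin{itemize}
\item By Sublemma~\ref{sl-C} and the formula $A^x=\sum_i\binom xi(A-I)^i$, an entry of
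$A^{st/(2N)}$ of degree $r$ is a polynomial in $s$ of degree at most~$r$. Its
coefficient of $s^r$ is the corresponding entry of~$e^{tU}$.
\item The matrix $(C-I)^n=\theta^nW^n+\cO_{4n+1}$ does not depend on~$s$.
\item The matrices $\Phi(\iota)$ and $Z(\one^N)$ do not depend on~$s$. By
Sublemma~\ref{sl-tri} they vanish in negative degrees, and in degree zero they are the
boundary gate and the identity, respectively.
\end{itemize}
Therefore $f(s)$ is a polynomial of degree at most $\delta-4n$, and its coefficient of
$s^{\delta-4n}$ is $\theta^n$ times the value of the circuit. (If $\delta<4n$, this
value is zero.) We find the coefficient by interpolation and divide by~$\theta^n$.
This proves Lemma~\ref{lem-second}.\qed

\section{Proof of theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm-main}}
A tiling can be written down and checked in time polynomial in the area, so the
problem is in~\SP. Reflection in the diagonal exchanges $k$ and $\ell$ and preserves
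the class of skew shapes. We may thus assume that $k\ge3$. Hardness for skew shapes
follows from Theorem~\ref{thm-val} and Lemmas~\ref{lem-first} and~\ref{lem-second}.
Since skew shapes are simply connected, both assertions follow.\qed

\subsection{Proof of Theorem~\ref{thm-dich}}
Suppose the bars are parallel, say horizontal. Then the maximal horizontal segments of
cells are tiled independently, and the number of tilings of a segment is given by a
linear recurrence. Domino tilings are perfect matchings of a planar graph, and are
counted by Kasteleyn's Pfaffian~\cite{Kas}. All other pairs are covered by
Theorem~\ref{thm-main}.\qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
For regions with holes, Moore and Robson~\cite{MR} proved \SP-completeness for the
right tromino together with the square tetromino. Horiyama, Ito, Nakatsuka, Suzuki and
Uehara~\cite{H+} did so for trominoes and for two bars. Their reductions also prove
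\NP-hardness, so by~\cite{KK} those for bars cannot do without holes, unless
$\textup{P}=\NP$. For the same reason, one cannot expect to prove
Theorem~\ref{thm-main} by a parsimonious reduction from SAT.

For simply connected regions, the work following~\cite{PY} has concentrated on the
decision problem. There the number of rectangles was lowered to $117$ by
J.~Yang~\cite{Yang}, and to $111$ by C.~Yang and Zhang~\cite{YZ}.

\subsection{}
Several ingredients of the proof are borrowed. The height function in $\GG$ is that of
Kenyon and Kenyon~\cite{KK}, following Conway and Lagarias~\cite{CL} and
Thurston~\cite{Thu}. Domino tilings of diagonal strips were described by sequences of
partitions in~\cite{BCC}, with a different encoding.

Ivanov~\cite{Iva} showed that amplitudes of free fermions are \SP-hard when the input
consists of pairs of particles entangled over four sites. As he explains, this also
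follows from a theorem of Gurvits on mixed discriminants~\cite{Gur}. This is the source
of hardness in Section~\ref{s:first}, where $W$ creates such pairs. The doubling which
turns determinants into their squares appears in~\cite{Iva} as well.

Generating gates by conjugation and commutators is standard in quantum
computing (see e.g.~\cite{Llo}), and the symmetric product in
Sublemma~\ref{sl-linear} is Strang's~\cite{Str}. Counting modulo many small primes was
used in hardness proofs by Valiant~\cite{Val}, and by Brightwell and
Winkler~\cite{BW}.

\subsection{}
The only explicit enumeration in the proof is Sublemma~\ref{sl-count}, and it can be
tested on rectangles. For $k=\ell=2$ and $\omega=b$ it gives the $11$ domino tilings
of the $3\times4$ rectangle. For $k=\ell=3$ and $\omega=b,\,b^2$ it gives the $13$ and
$22$ tilings of the $4\times6$ and $5\times6$ rectangles with straight trominoes.

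Everything in Section~\ref{s:second} holds for dominoes, up to the assertion that
$\theta\ne0$. In that case reduced words alternate, so the strips have only one
possible slope.

\subsection{}
R\'emila~\cite{Rem} proved that tileability of simply connected regions is polynomial
for any two rectangles. By stretching the coordinates, Theorem~\ref{thm-main} applies
to the pairs $kp\times q$ and $p\times\ell q$. It would be interesting to extend
Theorem~\ref{thm-dich} to all pairs of rectangles. For the $1\times1$ and $2\times2$
squares no interior edge is forced to be uncrossed by a height function, so a
different method seems necessary.

\subsection{}
We do not know whether Theorem~\ref{thm-main} holds for straight Young diagrams, since
our construction uses both borders. Also, the reduction relies on exact cancellation,
and says nothing about approximate counting or about the mixing time of local moves.
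We leave these questions open.

\end{document}
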